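\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}

\title{A cobordism proof of Charette's refinement of Chekanov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without Floer or quantum homology, of Charette's theorem that the Barraud--Cornea conjecture holds for monotone Lagrangians. The proof also removes the holomorphic spheres from the statement.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ and $L'$ be closed monotone Lagrangian submanifolds of a tame symplectic manifold $(M^{2n},\omega)$. We assume that they are Hamiltonian isotopic, and they may meet in any way. Let $e:B(r)\to M\setminus L'$ be a symplectic embedding of the standard ball with $e^{-1}(L)=B(r)\cap\R^n$. Our aim is a short proof of Charette's lower bound \cite{cha} for the Hofer distance $\nabla(L,L')$:

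\begin{theorem}\label{width}
Every such embedding satisfies $\frac{\pi}{2}r^2\leq\nabla(L,L')$.
\end{theorem}

As in \cite{cha}, the inequality comes from an existence result for holomorphic curves.

\begin{theorem}\label{main}
For every $J\in\J$ and every $x\in L\setminus L'$ there is a non-constant $J$-holomorphic map $u$, either a strip with boundary on $L$ and $L'$ or a disk with boundary on $L$, whose boundary passes through $x$ and which satisfies $\int u^*\omega\leq\nabla(L,L')$.

If $L$ and $L'$ are transverse and $J$ is generic, then for every $x$ one can choose $u$ to be a strip with $\mu(u)\leq n$ or a disk with $\mu(u)\leq n+1$.
\end{theorem}

This differs from \cite[Theorem 1.2]{cha} in two ways. First, the curve there may also be a sphere, and we show that this alternative is never needed. Second, the index bound is stated there as $n$ for disks too, which cannot be correct. Take for $L$ a circle in $\C$ and for $L'$ a disjoint translate. Then there are no strips or spheres, and every non-constant disk has $\mu\geq2=n+1$. So the bound for disks in Theorem \ref{main} is the sharp one.

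The existence of such curves was conjectured by Barraud and Cornea \cite{bc2}, who proved it below the bubbling threshold \cite{bc,bc2}. It refines Chekanov's theorems \cite{chek,chek1}, and it fails for general Lagrangians \cite{dr}. Charette's proof compares the pearl complex with the Floer complex, as modules, through the PSS maps and two chain homotopies. The later variants for Lagrangian cobordisms and for the spectral norm \cite{cs,bcs,ks} also work with Floer complexes.

We use a single one-dimensional moduli space instead. It consists of perturbed disks of Maslov index zero with one boundary point pinned at $x$. Its only boundary point is the constant disk, so it is not compact. Either the disks stretch into a strip, or they bubble. In the second case the principal component has Maslov index at most $-2$, which is too small for it to remain pinned at $x$. Hence $x$ lies on a bubble, and this is the disk we want. No gluing theorem is needed, and the bubbles do not have to be simple or regular.

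The moduli space is defined in \S\ref{structures}, where we also state the standard compactness results that we use. The theorems are proved in \S\ref{proofs}, and the energy estimate in \S\ref{energy}. Only the generic index bound uses \S\ref{indices}, which can be skipped by a reader interested in Theorem \ref{width} or in the existence statement.

\section{Acknowledgements}
The method belongs to a well-known line of arguments. Deforming a constant disk until compactness fails is Gromov's idea \cite{gr}, and stretching disks into strips goes back to Hofer \cite{hofer}. The closest earlier work is that of Oh, who used a cut-off family of equations to reprove Chekanov's theorem \cite{oh97}, and later to bound the energy needed to move a Lagrangian off an open set \cite{oh18}. Those arguments apply to arbitrary Lagrangians and stay below the energy at which bubbles form. What we add is the observation that, in the monotone case, the usual dimension count for the principal component forces a bubble through the marked point. The deduction of Theorem \ref{width} from Theorem \ref{main} is the standard one \cite{gr,bc,cha}.

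\section{Analytic structures}\label{structures}
\subsection{Definitions and conventions}\label{def}
The manifolds $M$ and $L$ are connected. We write $\J$ for the set of $\omega$-compatible almost complex structures, required to be tame at infinity \cite{sik} if $M$ is not compact. Norms are taken in the metric $\omega(\cdot,J\cdot)$. For a map $u$ from a surface we put $\omega(u)=\int u^*\omega$ and $E(u)=\frac12\int|du|^2$. These agree when $u$ is $J$-holomorphic.

A compactly supported Hamiltonian $H:M\times[0,1]\to\R$ has vector field given by $\iota_{X_\lambda}\omega=-dH_\lambda$, flow $\phi_\lambda$, and norm $\|H\|=\int_0^1(\max H_\lambda-\min H_\lambda)\,d\lambda$. We set $L_\lambda=\phi_\lambda(L)$. The distance $\nabla(L,L')$ is the infimum of $\|H\|$ over all $H$ with $L_1=L'$.

Monotonicity means that $\omega=\tau\mu$ on $\pi_2(M,L)$ for some $\tau>0$, and that the Maslov index $\mu$ never takes the value $1$. For spheres we put $\mu=2c_1$. Thus every non-constant $J$-holomorphic sphere, or disk with boundary on some $L_\lambda$, satisfies
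\begin{equation}\label{bubble}
\mu(b)\geq2\qquad\text{and}\qquad\omega(b)=\tau\mu(b).
\end{equation}

Let $S=\R\times[0,1]$, with coordinates $(s,t)$. We identify $D=S\cup\{\pm\infty\}$ conformally with the closed disk. A \emph{strip} is a $J$-holomorphic map $u:S\to M$ of finite area with $u(s,0)\in L$ and $u(s,1)\in L'$. Since $\int|u_t|^2<\infty$, we have
\begin{equation}\label{short}
\liminf_{s\to\pm\infty}\ \operatorname{length}u(s,\cdot)=0 .
\end{equation}

Tameness is used only through the monotonicity lemma \cite{sik}: a map from a compact surface with boundary in a given compact set, which has bounded energy and is $J$-holomorphic wherever it lies outside that set, stays in a fixed compact set. By \eqref{short} this also applies to strips. So each sequence of maps considered below has its images in one compact set.

\subsection{Perturbed disks}
Fix $J\in\J$, a point $x\in L\setminus L'$ and a Hamiltonian $H$ with $L_1=L'$. Choose a smooth non-decreasing function $\beta:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $R\geq0$ put
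$$\beta_R(s)=\beta(R)\,\beta(R+1-|s|).$$
This is smooth in $(R,s)$. As $s$ increases it rises monotonically from $0$ to $\beta(R)$ and then falls monotonically back to $0$.

Fix a compact neighbourhood $K$ of $L$. A \emph{perturbation} is a pair $\nu=(\nu^+,\nu^-)$ of smooth vector fields $\nu^\pm(s,t,\cdot)$ on $M$, depending on $(s,t)\in S$ and supported in $\{1\leq\pm s\leq2\}\times K$. We put
$$\nu_R(s,t,y)=\beta(R)\big(\nu^+(s-R,t,y)+\nu^-(s+R,t,y)\big).$$
A \emph{solution} is a pair $(R,u)$, with $R\geq0$ and $u:D\to M$ smooth, such that on $S$
\begin{equation}\label{eq}
u_s+Ju_t=\nu_R(s,t,u),\qquad u(s,0)\in L,\qquad u(s,1)\in L_{\beta_R(s)}.
\end{equation}
For $R=0$ the solutions are the $J$-holomorphic disks with boundary on $L$. For $R\geq1$, the restriction of $u$ to $[-R,R]\times[0,1]$ is $J$-holomorphic, with lower side on $L$ and upper side on $L'$.

The tangent spaces of the boundary conditions form a loop of Lagrangian subspaces in $u^*TM$, whose Maslov index we call $\mu(u)$. The substitution
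\begin{equation}\label{gauge}
w(s,t)=\phi_{t\beta_R(s)}^{-1}(u(s,t))
\end{equation}
gives a disk with boundary on $L$ and with $\mu(w)=\mu(u)$. It turns \eqref{eq} into an inhomogeneous Cauchy--Riemann equation with fixed boundary condition and domain-dependent almost complex structure, so the usual Fredholm theory applies \cite[Chapter 3 and Appendix C]{ms}. Define
$$\M_m=\{(R,u)\text{ solution}\mid\mu(u)=m\},\qquad\M_m(x)=\{(R,u)\in\M_m\mid u(0,0)=x\}.$$

\begin{proposition}\label{trans}
For generic $\nu$ and all $m\leq0$, the spaces $\M_m$ and $\M_m(x)$ are manifolds of dimensions $n+m+1$ and $m+1$, and are empty when these numbers are negative. The boundary of $\M_0(x)$ is a single point.
\end{proposition}

\begin{proof}
At fixed $R$, the linearization $D_u:W^{1,p}\to L^p$, $p>2$, is Fredholm of index $n+m$. Its restriction $D_u^x$ to the sections vanishing at $(0,0)$ has index $m$. The parameter $R$ adds one to both numbers.

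At $R=0$, a solution with $\mu\leq0$ is constant by \eqref{bubble}. For a constant map, $D_u$ is the standard operator $\bar\partial$ with boundary condition $\R^n\subset\C^n$. It is onto, and its kernel consists of the constants, so $D_u^x$ is invertible. These solutions are therefore regular, and the only boundary point of $\M_0(x)$ is the constant map $x$ at $R=0$.

For $R>0$, let $\nu$ vary in a separable Banach space of smooth perturbations which is dense among all perturbations, such as Floer's space $C_\varepsilon$ \cite{fl}. By the Sard--Smale theorem it suffices to show that the image of $D_u^x$ and the variations of $\nu$ together span $L^p$. Their span is closed, because $D_u^x$ is Fredholm. Let $\eta\in L^q$ annihilate it. Then $D_u^*\eta=0$ in the interior of $D$, so $\eta$ is smooth there. The set of interior points with $R+1<s<R+2$ and $u(s,t)\in\operatorname{int}K$ is open, and it is non-empty because $u(s,0)\in L$. Near any such point we can vary $\nu_R(s,t,u(s,t))$ freely, so $\eta$ vanishes on this set. By unique continuation, $\eta=0$.
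\end{proof}

\subsection{Compactness}
We use Gromov compactness in the following form; see \cite{fr} and \cite[Chapters 4 and 5]{ms}.

\begin{theorem}\label{gromov}
Let $u_k$ be maps of bounded energy, with images in a compact set and with $u_k(0,0)=x$. Assume that either
\begin{itemize}
\item[(a)] $(R_k,u_k)$ are solutions and $R_k\to R<\infty$; or
\item[(b)] $u_k$ is $J$-holomorphic on $[-R_k,R_k]\times[0,1]$, with lower side on $L$ and upper side on $L'$, and $R_k\to\infty$.
\end{itemize}
Then a subsequence converges in $C^\infty_{loc}$, away from finitely many points of $D$ in case (a) and of $S$ in case (b), to a map $v$. In case (a) the pair $(R,v)$ is a solution, and in case (b) $v$ is a strip. At each exceptional point at least one bubble forms, that is, a non-constant $J$-holomorphic sphere or disk with boundary on the Lagrangian prescribed at that point. There are finitely many bubbles $b_i$, and
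\begin{itemize}
\item[(i)] $E(v)+\sum\omega(b_i)\leq\limsup E(u_k)$;
\item[(ii)] in case (a), $\mu(v)+\sum\mu(b_i)=\mu(u_k)$ for large $k$;
\item[(iii)] either $v(0,0)=x$, or some $b_i$ is a disk with boundary on $L$ whose boundary passes through $x$.
\end{itemize}
\end{theorem}

Case (a) is the compactness theorem for holomorphic disks, applied to the graphs in $D\times M$ of the maps \eqref{gauge}, as in \cite{gr}. Case (b) is its local version. Statement (iii) is read off from the limiting stable map. Its disk components, constant ones included, are joined to each other and to $v$ at boundary nodes, and form a tree. The boundary marked point $(0,0)$ converges to a boundary point of this tree, which is mapped to $x$. Walk from that point towards $v$. The first non-constant disk bubble on the way has $x$ on its boundary. If there is none, then $v(0,0)=x$.

\subsection{Indices in the transverse case}\label{indices}
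In this subsection $L$ and $L'$ are transverse. A strip $u$ then converges at both ends to intersection points, and its Maslov index $\mu(u)$ is the Fredholm index of its linearization.

As $R\to\infty$, the two ends of \eqref{eq} become the equations
$$u_s+Ju_t=\nu^\pm(s,t,u),\qquad u(s,0)\in L,\qquad u(s,1)\in L_{\beta(1\mp s)}.$$
We call their finite energy solutions \emph{caps}. A cap extends smoothly over $\pm\infty$ and converges to a point of $L\cap L'$ at its other end. Its index is the Fredholm index of its linearization on the disk with one strip-like end. The last paragraph of the proof of Proposition \ref{trans} applies to caps as well. Hence, for generic $\nu$, all caps are regular and have index $\geq0$.

We need Floer's compactness theorem and the additivity of the index \cite{fl,oh93,ohbook}.

\begin{theorem}\label{floer}
In Theorem \ref{gromov}(b), suppose that the $u_k$ are the restrictions either of strips or of solutions $(R_k,u_k)$, of bounded energy. After passing to a subsequence, $v$ and the $b_i$ are among the pieces of a broken limit. This consists of finitely many strips and bubbles and, in the case of solutions, of two caps. For large $k$ the indices of the pieces add up to $\mu(u_k)$ in the case of strips, and to $n+\mu(u_k)$ in the case of solutions. Here the index of a bubble $b$ is $\mu(b)$.
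\end{theorem}

The only property of a generic $J$ that we need is the following one. For $t$-dependent structures it is classical \cite{fhs}. We include an argument for $J$ independent of $t$. When $M$ is not compact, genericity refers to variations of $J$ in a compact neighbourhood of $L\cup L'$.

\begin{proposition}\label{generic}
For generic $J\in\J$, every non-constant strip has $\mu\geq1$.
\end{proposition}

\begin{proof}
If $n=1$, a non-constant strip $u$ is automatically regular \cite[\S13a]{sei}, and $u_s$ lies in the kernel of its linearization. So let $n\geq2$.

A \emph{polygon} is a $J$-holomorphic disk of finite area with boundary on $L\cup L'$ and with $2m\geq0$ corners, at which the boundary switches between $L$ and $L'$. It is \emph{simple} if its injective points are dense. Perrier's extension \cite[Theorem 1]{per} of Lazzarini's decomposition theorem \cite{laz} says that the class of a non-constant polygon in $H_2(M,L\cup L')$ is a positive integer combination of classes of simple polygons.

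At each $p\in L\cap L'$, join $T_pL$ to $T_pL'$ by the short clockwise path. Inserting these paths at the intersection points defines a Maslov homomorphism $\mu:H_2(M,L\cup L')\to\Z$. The Fredholm index of a polygon is $n$ plus the Maslov index of its boundary loop, closed up clockwise at every corner. The homomorphism $\mu$ closes up $m$ of the corners counterclockwise instead, and each of these adds $n$. The Fredholm index is therefore $n+\mu-mn$, which for a strip is $\mu$, as it should be.

For generic $J$, the usual transversality theorem for somewhere injective curves \cite[Chapter 3]{ms} shows that the simple polygons with $2m$ corners form, modulo reparametrization, a manifold of dimension
$$n+\mu-mn+2m-3=\mu-1-(m-1)(n-2).$$
So a simple polygon with $m\geq1$ has $\mu\geq1$. One with $m=0$ has $\mu\geq2$ by \eqref{bubble}. The claim follows by additivity.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{width}}\label{proofs}
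We first treat a single Hamiltonian.

\begin{theorem}\label{fixed}
Let $H$ be a Hamiltonian with $L_1=L'$, and let $A>\|H\|$. Then Theorem \ref{main} holds with $A$ in place of $\nabla(L,L')$.
\end{theorem}

\begin{proof}
Choose a generic $\nu$ with $\sup|\nu^\pm|^2\leq A-\|H\|$. By Proposition \ref{estimate} below, every solution satisfies
\begin{equation}\label{bound}
0\leq E(u)\leq\tau\mu(u)+A.
\end{equation}
The one-dimensional manifold $\M_0(x)$ has exactly one boundary point, so it is not compact. Take a sequence $(R_k,u_k)$ in it with no convergent subsequence. We have $E(u_k)\leq A$, and we may assume that $R_k$ has a limit $R\in[0,\infty]$.

\smallskip\noindent\textit{First case: $R<\infty$.}
Apply Theorem \ref{gromov}(a). There is at least one bubble, since otherwise the subsequence would converge in $\M_0(x)$. By (ii) and \eqref{bubble},
$$m:=\mu(v)=-\sum\mu(b_i)\leq-2.$$
Thus $\M_m(x)$ is empty, and so $v(0,0)\neq x$. By (iii), one of the bubbles is a disk $b$ with boundary on $L$ passing through $x$, and $\mu(b)\leq-m$. Applying \eqref{bound} to $v$ gives
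$$\omega(b)=\tau\mu(b)\leq-\tau m\leq A.$$
Finally, $\M_m$ contains $(R,v)$, so $n+m+1\geq0$. Hence $\mu(b)\leq n+1$.

\smallskip\noindent\textit{Second case: $R=\infty$.}
Apply Theorem \ref{gromov}(b) to the restrictions of $u_k$ to $[-R_k,R_k]\times[0,1]$. By (iii) we get either a disk bubble with boundary on $L$ passing through $x$, or a strip $v$ with $v(0,0)=x$. Such a strip is not constant, because $x\notin L'$. In both cases the area is at most $A$, by (i).

If $L$ and $L'$ are transverse and $J$ is as in Proposition \ref{generic}, this curve is a piece of the broken limit in Theorem \ref{floer}. All the pieces have non-negative index, and the indices add up to $n$. So the index of our curve is at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\nabla=\nabla(L,L')$. Theorem \ref{fixed} gives curves $u_k$ through $x$ of area at most $\nabla+1/k$. If infinitely many are disks, we are done: their areas lie in $\tau\Z$, which misses $(\nabla,\nabla+1/k]$ for large $k$.

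Otherwise we may assume that they are all strips, with $u_k(0,0)=x$. As in the second case above, Theorem \ref{gromov}(b) yields a non-constant strip or disk through $x$, now of area at most $\nabla$. In the transverse and generic case we have $\mu(u_k)\leq n$. By Theorem \ref{floer} and Proposition \ref{generic}, every piece of the limit then has index at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Fix $\rho<r$, and choose $J\in\J$ equal to $e_*i$ on the closure of $U=e(B(\rho))$. Let $u$ be the curve given by Theorem \ref{main} for $x=e(0)$. If $u$ is a disk, let $\Sigma$ be its domain. If $u$ is a strip with $u(0,0)=x$, use \eqref{short} to find $s_-<0<s_+$ such that the paths $u(s_\pm,\cdot)$, which end on $L'$, are too short to reach $\overline U$. In that case let $\Sigma=[s_-,s_+]\times[0,1]$.

In both cases $\Sigma$ is compact, and the points of $\partial\Sigma$ mapped into $U$ are mapped to $L$. Let $\Sigma'$ be a component of $\Sigma\cap u^{-1}(U)$ containing a preimage of $x$. Then $e^{-1}\circ u:\Sigma'\to B(\rho)$ is a proper non-constant holomorphic map which sends $\Sigma'\cap\partial\Sigma$ into $\R^n$. Doubling it by Schwarz reflection gives a proper holomorphic curve in $B(\rho)$ through the origin. By Lelong's inequality, this curve has area at least $\pi\rho^2$. Hence $\frac\pi2\rho^2\leq\omega(u)\leq\nabla(L,L')$, and we let $\rho\to r$.
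\end{proof}

\section{Energy estimate}\label{energy}
It remains to prove the estimate behind \eqref{bound}. The computation is standard; compare \cite{oh97}.

\begin{proposition}\label{estimate}
If $\sup|\nu^\pm|^2\leq\varepsilon$, then every solution $(R,u)$ satisfies $E(u)\leq\tau\mu(u)+\|H\|+\varepsilon$.
\end{proposition}

\begin{proof}
We have $|u_s|^2+|u_t|^2=2\omega(u_s,u_t)+|u_s+Ju_t|^2$, and $\nu_R$ is supported over two disjoint unit squares of $S$. Hence $E(u)\leq\omega(u)+\varepsilon$.

Put $\sigma(s,t)=t\beta_R(s)$ and $h(s,t)=H_{\sigma(s,t)}(u(s,t))$. By \eqref{gauge} we have $u=\phi_\sigma(w)$, so $du=d\phi_\sigma\circ dw+X_\sigma\,d\sigma$. Since $\iota_{X_\sigma}\omega=-dH_\sigma$, this gives
$$u^*\omega=w^*\omega+dh\wedge d\sigma.$$
The function $\sigma$ vanishes for $t=0$ and for large $|s|$, and $\omega(w)=\tau\mu(w)=\tau\mu(u)$. Stokes' theorem therefore yields
$$\omega(u)=\tau\mu(u)-\int_\R\beta_R'(s)\,H_{\beta_R(s)}(u(s,1))\,ds.$$
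Now $\beta_R'\geq0$ for $s\leq0$ and $\beta_R'\leq0$ for $s\geq0$. Substituting $\lambda=\beta_R(s)$ on each half-line, we obtain
$$\omega(u)\leq\tau\mu(u)+\int_0^{\beta(R)}(\max H_\lambda-\min H_\lambda)\,d\lambda\leq\tau\mu(u)+\|H\|.$$
Together with $E(u)\leq\omega(u)+\varepsilon$, this is the claim.
\end{proof}

\end{document}
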